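\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bfr}{{\mathbf r}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\bfz}{{\mathbf z}}
\newcommand{\bfgam}{{\boldsymbol\gamma}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\grb}{{\mathfrak b}}
\newcommand{\grB}{{\mathfrak B}}
\newcommand{\grD}{{\mathfrak D}}
\newcommand{\grJ}{{\mathfrak J}}
\newcommand{\grm}{{\mathfrak m}}
\newcommand{\grM}{{\mathfrak M}}
\newcommand{\grN}{{\mathfrak N}}
\newcommand{\grS}{{\mathfrak S}}
\newcommand{\dbQ}{{\mathbb Q}}
\newcommand{\dbR}{{\mathbb R}}
\newcommand{\dbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
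\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Pairs of undenary cubic forms]{Pairs of undenary cubic forms:\\ a simpler proof of subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Br\"udern and Wooley proved that pairs of diagonal cubic equations with a suitable block structure, in $11$ or more variables, have at least the expected order of magnitude of integral solutions in a large box. We give a simpler proof of their theorem in full. A single major arc lemma serves for all the systems concerned.\end{abstract}
\maketitle

\section{Introduction} A pair of cubic forms in $s$ variables should have about $B^{s-6}$ zeros of height at most $B$, whereas square-root cancellation in the circle method leaves an error of size $B^{s/2}$. Conventional applications of the method therefore need $s\ge 13$. Br\"udern and Wooley \cite{BW2014} passed this convexity barrier for diagonal pairs with a block structure, reaching $s=11$. Our purpose is to give a simpler proof of their main theorem.

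Let $l\ge 0$ and $m\ge n\ge 0$ be integers, and let $a_i,b_i,c_j,d_k$ be non-zero integers. Write
\[ U(\bfx)=a_1x_1^3+\ldots+a_lx_l^3,\qquad V(\bfx)=b_1x_1^3+\ldots+b_lx_l^3, \]
and consider the system
\begin{equation}\label{1.1}
\left.\begin{aligned}
U(\bfx)+c_1y_1^3+\ldots+c_my_m^3&=0,\\
V(\bfx)+d_1z_1^3+\ldots+d_nz_n^3&=0.
\end{aligned}\ \right\}
\end{equation}
Put $s=l+m+n$ and $q_0^*=\min\{l+m,\,l+n,\,m+n\}$, and let $N(B)$ count the integral solutions in $[-B,B]^s$. The abbreviation HRH refers to Hooley's Riemann Hypothesis, which is recalled in \S7.

\begin{theorem}[Br\"udern and Wooley]\label{theorem1.1}
Suppose that $s\ge 11$, that $q_0^*\ge 7$, and that \eqref{1.1} has a non-singular solution in every $p$-adic field. If $(l,m,n)\ne(5,5,2)$, then $N(B)\gg B^{s-6}$. If $(l,m,n)=(5,5,2)$, then this bound holds subject to {\rm HRH}.
\end{theorem}

The study of pairs of diagonal cubics began with Davenport and Lewis \cite{DL1966}, who needed $18$ variables. Br\"udern \cite{Bru1990} reached $14$, and Br\"udern and Wooley \cite{BW2007a,BW2007b} reached $13$. The only earlier proof of Theorem \ref{theorem1.1} that we know is the original one \cite{BW2014}. It quotes \cite{BW2007b} for $s\ge 13$, and divides the remaining systems into four families. Each family has its own pruning lemma, which rests on pointwise estimates for smooth Weyl sums. For the shape $(5,5,2)$ a new generating function is introduced, and the differencing argument of \cite{BW2010} is reworked for it.

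We separate major from minor arcs for the first equation only. Removing a small power of one classical Weyl sum then prunes the major arcs for all shapes at once (\S3), and no pointwise saving for smooth sums is needed. Next we discard those solutions of the second equation for which $U(\bfx)$ is an exceptional value for the form in $\bfy$. Two short counting arguments (\S\S4 and 5) show that few are lost when $n\ge 3$, and this covers every system in $11$ variables. The systems with $n\le 2$ are treated by one further differencing lemma (\S\S6 and 7). In the conditional case we divide the minor arcs according to the size of a generating function, and so avoid any new exponential sum. The theorems of \cite{BW2007a,BW2007b} for $s\ge 13$ are not assumed, and neither is any lemma of \cite{BW2014}. We do not discuss the second theorem of \cite{BW2014}, which concerns the constant in the lower bound.

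Several ideas are borrowed. Discarding solutions by positivity, and controlling the loss through Bessel's inequality, is the central idea of \cite{BW2014}; our \S5 is a rearrangement of \S4 of that paper. The treatment of exceptional sets in thin sequences that underlies our \S4 is due to Br\"udern, Kawada and Wooley \cite{BKW2001}. Exceptional sets are applied to the shapes $(1,m,n)$ in \cite{BW2007b}, and are suggested for $(2,5,5)$ in \cite[\S2]{BW2014}. In \S6 we reprove, by duality, the twelfth moment estimate of \cite[Theorem 3]{BW2007a}. The sources of other known estimates are indicated where they occur.

Throughout, $B$ is large and $e(z)=e^{2\pi iz}$. A statement involving $\eps$ is asserted for every $\eps>0$. Implicit constants may depend on $\eps$, on the system, and on parameters described as fixed. Sets of arcs are regarded as subsets of $\dbR/\dbZ$.

\section{Preliminary considerations} We first normalise the system. Sort the $s$ columns of its coefficient matrix into classes of proportional columns. Since $q_0^*\ge 7$, no class has more than $s-7$ members, and the two largest classes together have at least $m+n\ge 7$ members. On replacing the equations by two independent integral linear combinations, we may take these two classes to be those of $\bfy$ and $\bfz$. This affects neither $N(B)$ nor the local hypothesis, and it does not decrease $m$ or $n$. We may thus suppose that $q_0^*\ge 7$, that $m\ge n\ge 1$, and that at most $n$ of the columns $(a_i,b_i)$ lie in any one class. Then $m\ge 4$, and the system is of one of four types:
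\begin{enumerate}
\item[(I)] $n\ge 4$;
\item[(II)] $n=3$, so that $l\ge 4$;
\item[(III)] $n\le 2$ and $s\ge 13$, so that $l,m\ge 7-n$;
\item[(IV)] $(l,m,n)=(5,5,2)$.
\end{enumerate}
Type IV arises only if the original shape was $(5,5,2)$, because $m+n\ge 7$ held before the normalisation.

The system has a real solution with no zero coordinate. This is clear if $l=0$. Otherwise, choose $\bfx$ with $x_1\cdots x_lU(\bfx)V(\bfx)\ne 0$, and solve $c_jy_j^3=-U(\bfx)/m$ and $d_kz_k^3=-V(\bfx)/n$. The solution is non-singular, as $y_1z_1\ne 0$. After changing the signs of variables and rescaling, we may suppose that it lies in $(\nu,1)^s$ for a fixed $\nu>0$. If $l\ge 1$, all the $d_k$ now have the same sign.

Let $\eta>0$ be small and fixed. A \emph{classical} variable runs over the integers in $(\nu B,B]$. A \emph{smooth} variable runs over those integers in $(\nu B,B]$ with no prime factor exceeding $B^\eta$. We write $g(\theta)$ and $h(\theta)$ for the sum of $e(\theta w^3)$ over a classical and a smooth variable $w$, respectively.

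In \eqref{1.1} we take $y_1$, $y_2$ and $z_1$ to be classical. We also take $x_1$ to be classical, unless $l=0$ or $n=2$, in which case we take $y_3$ and $z_2$ to be classical instead. All other variables are smooth. With each $f$ standing for $g$ or $h$ as appropriate to its variable, put
\[ F(\alpha,\beta)=\prod_{i=1}^lf(a_i\alpha+b_i\beta),\quad G(\alpha)=\prod_{j=1}^mf(c_j\alpha),\quad H(\beta)=\prod_{k=1}^nf(d_k\beta). \]
Thus $FH$ has exactly two classical factors and at least five smooth ones. Also $y_{m-1}$ and $y_m$ are always smooth, since $m\ge 5$ when $y_3$ is classical.

We next state the results that we quote. Put $\tau=1/2000$ and $\xi=\frac14-\tau$. If $\eta$ is small enough, then for fixed non-zero integers $a,b$ one has
\begin{equation}\label{2.1}
\int_0^1|g(a\theta)^2h(b\theta)^4|\dd\theta\ll B^{3+\xi+\eps}.
\end{equation}
This is Wooley's sixth moment estimate \cite[Theorem 1.2]{Woo2000}. The form with coefficients is recorded in \cite[(2.1)]{BW2014}, where it is likewise imported from \cite{Woo1995,Woo2000}. (Shrinking a range of summation cannot increase such an integral.) Hua's lemma \cite[Lemma 2.5]{Vau1997} and a theorem of Vaughan \cite[Theorem 2]{Vau1986} give, for $f=g$ or $h$,
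\begin{equation}\label{2.2}
\int_0^1|f(\theta)|^4\dd\theta\ll B^{2+\eps}\quad\text{and}\quad\int_0^1|f(\theta)|^8\dd\theta\ll B^5.
\end{equation}
Let $S(q,a)=\sum_{w=1}^qe(aw^3/q)$, and let $q_*$ be the largest integer whose cube divides $q$. If $(a,q)=1$ and $\lambda$ is a fixed non-zero integer, then by \cite[Lemmata 4.3--4.5 and Theorem 4.1]{Vau1997} one has $|S(q,\lambda a)|^2\ll q^{1+\eps}q_*$ and
\begin{equation}\label{2.3}
g(\lambda(a/q+\gamma))\ll q^\eps\Bigl(\frac{B(q_*/q)^{1/2}}{1+B^3|\gamma|}+q^{1/2}(1+B^3|\gamma|)^{1/2}\Bigr).
\end{equation}
Finally, by \cite[Lemma 5.4]{Vau1989}, there is a number $\rho=\rho(\eta)>0$ such that for fixed $a$, $q$ and $\gamma$ one has
\begin{equation}\label{2.4}
\lim_{B\to\infty}B^{-1}h(a/q+\gamma B^{-3})=\rho q^{-1}S(q,a)\int_\nu^1e(\gamma t^3)\dd t.
\end{equation}
The same holds for $g$, with $1$ in place of $\rho$.

Let $\grM(Q)$ be the union of the arcs $|q\theta-a|\le QB^{-3}$ with $1\le a\le q\le Q$ and $(a,q)=1$. Put $\grM=\grM(B^{3/4})$, and let $\grm$ be its complement. On applying \eqref{2.3} to a Dirichlet approximation with $q\le B^{3/2}$ and $|q\theta-a|\le B^{-3/2}$, we find that
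\begin{equation}\label{2.5}
g(\lambda\theta)\ll BQ^{\eps-1/3}\qquad(\theta\notin\grM(Q),\ 1\le Q\le B^{3/4}).
\end{equation}
In particular $g(\lambda\theta)\ll B^{3/4+\eps}$ on $\grm$. On an arc of $\grM$ one has $q(1+B^3|\gamma|)\le 2B^{3/4}$, so that \eqref{2.3} gives
\begin{equation}\label{2.6}
|g(\lambda(a/q+\gamma))|^2\ll B^2q^{\eps-1}q_*(1+B^3|\gamma|)^{-1}.
\end{equation}

A \emph{block} of length $k$ is a product $\Pi(\theta)=f_1(\lambda_1\theta)\cdots f_k(\lambda_k\theta)$, in which each $f_i$ is $g$ or $h$ and the $\lambda_i$ are fixed non-zero integers. A \emph{weighted block} is obtained by expanding this product and multiplying each term by a complex number of modulus at most $1$. For a bounded measurable function $\Phi$ of period $1$, and $u\in\dbZ$, write
\[ \widehat\Phi(u;\grB)=\int_\grB\Phi(\theta)e(u\theta)\dd\theta\quad\text{and}\quad\widehat\Phi(u)=\widehat\Phi(u;[0,1)). \]
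Thus $\widehat\Pi(u)$ counts the solutions of $u+\lambda_1w_1^3+\ldots+\lambda_kw_k^3=0$.

\begin{lemma}\label{lemma2.1}
If $K$ is a weighted block of length $k\ge 3$ with at least two smooth variables, then $\int_0^1|K(\theta)|^2\dd\theta\ll B^{2k-3+\xi+\eps}$.
\end{lemma}

\begin{proof}
By orthogonality, we may remove the weights and make all but two of the variables classical. Estimate $k-3$ classical factors trivially, and apply Schwarz's inequality and \eqref{2.1}.
\end{proof}

The first estimate in the next lemma is a variant of \cite[Lemma 3.4]{BKW2001} and \cite[Lemma 9]{BW2007a}.

\begin{lemma}\label{lemma2.2}
Let $\Pi$ be a block of length $k$ with at least two classical and two smooth factors, and let $1\le Q\le B^{3/4}$. Then
\[ \int_{\grM(Q)}|\Pi(\theta)|\dd\theta\ll B^{k-3}Q^\eps\quad\text{and}\quad\int_\grm|\Pi(\theta)|^2\dd\theta\ll B^{2k-13/4-\tau+\eps}. \]
\end{lemma}

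\begin{proof}
The second bound follows by applying \eqref{2.5} to one classical factor and Lemma \ref{lemma2.1} to the other factors. For the first, let $q\le B$ and $\gamma\in\dbR$. Orthogonality shows that $\sum_{a=1}^q|h(\lambda'(a/q+\gamma))|^2$ is at most $q$ times the number of pairs $1\le x,y\le B$ with $q\mid\lambda'(x^3-y^3)$. This sum is therefore
\[ \ll B^2q^{-2}\sum_{a=1}^q|S(q,\lambda'a)|^2\ll B^2\sum_{r\mid q}r^\eps r_*\ll B^2q^\eps q_*. \]
Hence \eqref{2.6} gives
\[ \int_{\grM(Q)}|g(\lambda\theta)h(\lambda'\theta)|^2\dd\theta\ll B\log(2Q)\sum_{q\le Q}q^{\eps-1}q_*^2\ll BQ^\eps, \]
as one sees by writing $q=q_*^3r$. Schwarz's inequality and a trivial estimate for $k-4$ factors complete the proof.
\end{proof}

The last lemma of this section shows that the second equation has a little to spare.

\begin{lemma}\label{lemma2.3}
Let $\varphi$ be either classical factor of $FH$. Then, uniformly in $\alpha$,
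\[ \int_0^1|F(\alpha,\beta)H(\beta)|\,|B/\varphi|^\tau\dd\beta\ll B^{l+n-3}. \]
The same bound holds without the factor $|B/\varphi|^\tau$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $|\varphi|\le B$. Let $\varphi'$ be the other classical factor, so that $|\varphi|^{1-\tau}|\varphi'|\le|\varphi|^{2-\tau}+|\varphi'|^{2-\tau}$. Bound the product of five smooth factors by the sum of their fifth powers, and any other factors trivially. After translating $\beta$, it remains to show that uniformly in $\gamma$,
\[ \int_0^1|g(\lambda\beta)|^{2-\tau}|h(\lambda'\beta+\gamma)|^5\dd\beta\ll B^{4-\tau}. \]
On $\grm$, apply \eqref{2.5} to $|g|^{1-\tau}$, and Schwarz's inequality and Lemma \ref{lemma2.1} to the weighted blocks $gh^2$ and $h^3$. The contribution is $O(B^{4-7\tau/4+\eps})$. On $\grM$, it follows from \eqref{2.6} that
\[ \int_\grM|g(\lambda\beta)|^5\dd\beta\ll B^2\sum_{q=1}^\infty q^{\eps-3/2}q_*^{5/2}\ll B^2. \]
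By H\"older's inequality and \eqref{2.2}, the contribution of $\grM$ is therefore
\[ \ll B^{1/8-\tau}(B^2)^{3/8}(B^5)^{5/8}=B^{4-\tau}.\qedhere \]
\end{proof}

\section{The major arcs} From now on, the variables are confined to the ranges assigned in \S2. Let $\mu(u)$ be the number of solutions $(\bfx,\bfz)$ of the second equation of \eqref{1.1} for which $U(\bfx)=u$. For measurable $\grB\subseteq[0,1)$, put
\[ N(B;\grB)=\int_\grB\int_0^1F(\alpha,\beta)G(\alpha)H(\beta)\dd\beta\dd\alpha=\sum_u\mu(u)\widehat G(u;\grB). \]
By orthogonality and Lemma \ref{lemma2.3}, we have
\begin{equation}\label{3.1}
N(B)\ge N(B;[0,1))\quad\text{and}\quad\sum_u\mu(u)\ll B^{l+n-3}.
\end{equation}

\begin{lemma}\label{lemma3.1}
For systems of all four types, there is a number $C>0$ such that $N(B;\grM)\sim CB^{s-6}$.
\end{lemma}

\begin{proof}
Let $\varphi=g(d_1\beta)$, and let $\varphi'$ be $g(a_1\alpha+b_1\beta)$ or $g(c_3\alpha)$, according as $x_1$ or $y_3$ is classical. For $\psi\in\{\varphi,\varphi'\}$ and $1\le X\le B^{3/4}$, one has
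\begin{equation}\label{3.2}
\int_{\grM(X)}\int_0^1|FGH|\,|B/\psi|^\tau\dd\beta\dd\alpha\ll B^{s-6}X^\eps.
\end{equation}
When $\psi$ is a factor of $FH$, this is immediate from Lemmata \ref{lemma2.2} and \ref{lemma2.3}. When $\psi=g(c_3\alpha)$, estimate $|\psi|^{1-\tau}$ trivially and apply Lemma \ref{lemma2.2} to the other $m-1$ factors of $G$ instead.

Put $\grN(X)=\grM(X)\times\grM(X)$. The arguments of $\varphi$ and $\varphi'$ are independent integral linear forms. If both lie in $\grM(Y)$, then solving for $\alpha$ and $\beta$ shows that $(\alpha,\beta)\in\grN(cY^2)$, with $c\ge 1$ depending only on the coefficients. So by \eqref{2.5}, outside $\grN(X)$ one has
\[ \min\{|\varphi|,|\varphi'|\}\ll BX^{-1/8}. \]
Let $1\le Q\le B^{3/4}$. Each point of $\grM\times[0,1)$ outside $\grN(Q)$ satisfies $(\alpha,\beta)\notin\grN(X)$ and $\alpha\in\grM\cap\grM(2X)$ for some $X=2^jQ\le B^{3/4}$ with $j\ge 0$. Hence \eqref{3.2} yields
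\begin{equation}\label{3.3}
\iint_{(\grM\times[0,1))\setminus\grN(Q)}|FGH|\dd\alpha\dd\beta\ll B^{s-6}\sum_{j\ge 0}(2^jQ)^{\eps-\tau/8}\ll B^{s-6}Q^{-\tau/9}.
\end{equation}

It remains to pass to the limit. Let $P_1(\bfw)$ and $P_2(\bfw)$ be the forms in \eqref{1.1}. For $\bfr\in(\dbQ/\dbZ)^2$ with common denominator $q$, and for $\bfgam\in\dbR^2$, put
\[ T(\bfr)=q^{-s}\sum_{\bfw\bmod q}e(r_1P_1+r_2P_2),\qquad I(\bfgam)=\int_{[\nu,1]^s}e(\gamma_1P_1+\gamma_2P_2)\dd\bfw. \]
By \eqref{2.4}, the value of $B^{-s}FGH$ at $\bfr+\bfgam B^{-3}$ tends to $\rho^tT(\bfr)I(\bfgam)$, where $t$ is the number of smooth variables. For fixed $Q$ and large $B$, the set $\grN(Q)$ is a finite disjoint union of boxes $\bfr+B^{-3}\grD_Q(\bfr)$. Here $\grD_Q(\bfr)$ is independent of $B$, and increases to $\dbR^2$ as $Q\to\infty$. Bounded convergence gives
\[ \lim_{B\to\infty}B^{6-s}\iint_{\grN(Q)}FGH\dd\alpha\dd\beta=\rho^t\sum_\bfr\int_{\grD_Q(\bfr)}T(\bfr)I(\bfgam)\dd\bfgam, \]
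and likewise with absolute values in both integrands. The latter limit is bounded independently of $Q$, by the case $Q=1$ of \eqref{3.3} and a trivial estimate on $\grN(1)$. Thus $\grS=\sum_\bfr T(\bfr)$ and $\grJ=\int_{\dbR^2}I(\bfgam)\dd\bfgam$ converge absolutely. On letting $Q\to\infty$ and using \eqref{3.3}, we obtain $B^{6-s}N(B;\grM)\to\rho^t\grS\grJ$.

By the Chinese remainder theorem, $\grS$ is the absolutely convergent product of the densities $\lim_jp^{j(2-s)}M(p^j)$, where $M(q)$ counts the solutions of \eqref{1.1} modulo $q$. Each density is positive by the local hypothesis and Hensel's lemma, so $\grS>0$. By Fourier inversion, the image of Lebesgue measure on $[\nu,1]^s$ under $(P_1,P_2)$ has a continuous density, whose value at the origin is $\grJ$. As there is a non-singular zero in $(\nu,1)^s$, the implicit function theorem shows that $\grJ>0$.
\end{proof}

We now discard the exceptional values of $u$. Let $\grb\subseteq\grm$ be measurable and symmetric about $0$, and let $\grB$ be its complement in $[0,1)$. Then $\widehat G(u;\grb)$ and $\widehat G(u;\grB)$ are real. Define
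\[ \calE(\grb)=\{u\in\dbZ:|\widehat G(u;\grb)|>B^{m-3-\tau/3}\}. \]
Since $\widehat G(u)\ge 0$, we have $N(B)\ge\sum_{u\notin\calE(\grb)}\mu(u)\widehat G(u)$. In view of \eqref{3.1}, it follows that
\begin{equation}\label{3.4}
N(B)\ge N(B;\grB)-\sum_{u\in\calE(\grb)}\mu(u)|\widehat G(u;\grB)|+O(B^{s-6-\tau/3}).
\end{equation}
For types I and II we take $\grb=\grm$, and write $\calE=\calE(\grm)$. Lemma \ref{lemma2.2} shows that $\widehat G(u;\grM)\ll B^{m-3+\eps}$. Hence, by Lemma \ref{lemma3.1}, the theorem follows once we prove that
\begin{equation}\label{3.5}
\sum_{u\in\calE}\mu(u)\ll B^{l+n-3-\tau/3}.
\end{equation}
If $\calS$ denotes the set of $\bfx$ with $U(\bfx)\in\calE$, then the sum in \eqref{3.5} is equal to $\sum_{\bfx\in\calS}\widehat H(V(\bfx))$.

\section{Systems of type I} Let $H^*$ be the block obtained from $H$ by making $z_2$ classical, if it is not so already.

\begin{lemma}\label{lemma4.1}
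For systems of type I, one has
\[ \sum_\bfx|\widehat G(U(\bfx);\grm)|\ll B^{l+m-3-\tau+\eps},\qquad\sum_\bfx|\widehat{H^*}(V(\bfx);\grm)|\ll B^{l+n-3-\tau+\eps}. \]
\end{lemma}

\begin{proof}
For suitable numbers $\omega_\bfx$ of modulus $1$, the first sum is
\[ \int_\grm G(\alpha)\sum_\bfx\omega_\bfx e(\alpha U(\bfx))\dd\alpha=\int_\grm g(c_1\alpha)\Pi(\alpha)K(\alpha)\dd\alpha. \]
Here $\Pi(\alpha)=g(c_2\alpha)h(c_{m-1}\alpha)h(c_m\alpha)$, and $K$ is a weighted block of length $l+m-4\ge 3$ with at most one classical variable. By \eqref{2.5}, Schwarz's inequality and Lemma \ref{lemma2.1}, the integral is $O(B^{3/4+(l+m-4)+\xi+\eps})$, as required. The same argument applies to $H^*$, because $n\ge 4$ and $l+n\ge 7$.
\end{proof}

The first estimate of the lemma shows that $|\calS|\ll B^{l-2\tau/3+\eps}$. By Lemma \ref{lemma2.2},
\[ \widehat H(v)\le\widehat{H^*}(v)\ll B^{n-3+\eps}+|\widehat{H^*}(v;\grm)|. \]
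The second estimate of the lemma therefore gives
\[ \sum_{\bfx\in\calS}\widehat H(V(\bfx))\ll B^{n-3+\eps}|\calS|+B^{l+n-3-\tau+\eps}\ll B^{l+n-3-\tau/3}. \]
This is \eqref{3.5}, and Theorem \ref{theorem1.1} follows for systems of type I.

\section{Systems of type II} Here $n=3$ and $l\ge 4$. Let $F_1(\theta)$ and $F_2(\theta)$ be the blocks obtained from $F(\theta,0)$ and $F(0,\theta)$ by making $x_2$ classical. Lemma \ref{lemma2.2} and Bessel's inequality show that, for $i=1,2$,
\begin{equation}\label{5.1}
\widehat F_i(u)\ll B^{l-3+\eps}+|\widehat F_i(u;\grm)|\quad\text{and}\quad\sum_u|\widehat F_i(u;\grm)|^2\ll B^{2l-13/4}.
\end{equation}
Let $\sigma(v)$ be the number of $\bfx\in\calS$ with $V(\bfx)=v$.

\begin{lemma}\label{lemma5.1}
For systems of type II, one has $\sum_v\sigma(v)^2\ll B^{2l-13/4+\eps}$.
\end{lemma}

\begin{proof}
By Bessel's inequality and Lemma \ref{lemma2.2},
\[ |\calE|\le B^{6-2m+2\tau/3}\int_\grm|G(\alpha)|^2\dd\alpha\ll B^{11/4}. \]
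Hence \eqref{5.1} and Cauchy's inequality give
\[ |\calS|\le\sum_{u\in\calE}\widehat F_1(-u)\ll B^{l-3+\eps}|\calE|+B^{l-13/8}|\calE|^{1/2}\ll B^{l-1/4+\eps}. \]
Next, $\sigma(v)\le\widehat F_2(-v)$. On considering which term dominates in the first bound of \eqref{5.1}, we see that
\[ \sigma(v)^2\ll B^{l-3+\eps}\sigma(v)+|\widehat F_2(-v;\grm)|^2. \]
The lemma follows on summing over $v$, since $\sum_v\sigma(v)=|\calS|$.
\end{proof}

By Parseval's identity and Lemma \ref{lemma2.1}, one has $\sum_v\widehat H(v)^2\ll B^{13/4-\tau+\eps}$. Cauchy's inequality now yields
\[ \sum_{\bfx\in\calS}\widehat H(V(\bfx))=\sum_v\sigma(v)\widehat H(v)\ll B^{l-\tau/2+\eps}. \]
This gives \eqref{3.5}, and Theorem \ref{theorem1.1} follows for systems of type II. Since $n\le 2$ forces $s\ge 12$, all systems in $11$ variables have now been treated.

\section{Systems of type III} When $n\le 2$ we need to bound Fourier coefficients on thin sets. Part (a) of the next lemma is a weighted form of \cite[(3.6)]{BW2007a}. Part (b) is a weighted form of an estimate of Kawada and Wooley \cite[Lemma 2.1]{KW2010}, obtained by Davenport's method \cite{Dav1942}. One argument proves both.

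\begin{lemma}\label{lemma6.1}
Let $\varphi_1$ and $\varphi_2$ be blocks of length $1$, and let $\Phi$ and $\Psi$ be bounded measurable functions of period $1$. Let $\calZ$ be a set of $Z\ge 1$ integers.
\begin{enumerate}
\item[(a)] If $|\Phi|\le|\varphi_1\varphi_2\Psi|$, then $\sum_{u\in\calZ}|\widehat\Phi(u)|^2\ll(B^3+B^{1+\eps}Z)\int_0^1|\Psi|^2\dd\theta$.
\item[(b)] If $|\Phi|\le|\varphi_1\Psi|$, then $\sum_{u\in\calZ}|\widehat\Phi(u)|^2\ll(B+B^{1/2+\eps}Z^{1/2})\int_0^1|\Psi|^2\dd\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a polynomial $K(\theta)=\sum_{u\in\calZ}\kappa_ue(u\theta)$, with $\sum|\kappa_u|^2=1$, such that the sum to be estimated is $|\int_0^1\Phi K\dd\theta|^2$. By Schwarz's inequality, it suffices to show for each block $\varphi$ of length $1$ that
\begin{equation}\label{6.1}
\int_0^1|\varphi^4K^2|\dd\theta\ll B^3+B^{1+\eps}Z,\qquad\int_0^1|\varphi^2K^2|\dd\theta\ll B+B^{1/2+\eps}Z^{1/2}.
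\end{equation}
By orthogonality, we may suppose that $\varphi=g(\lambda\theta)$ and that $\kappa_u\ge 0$. Put $\kappa_u=0$ for $u\notin\calZ$, and write $\Delta_t(x)=\lambda((x+t)^3-x^3)$. Then
\[ |\varphi|^2K=g(0)K+\sum_vW(v)e(v\theta),\quad\text{where}\quad W(v)=\sum_{t\ne 0}\sum_x\kappa_{v-\Delta_t(x)}, \]
and both $x$ and $x+t$ lie in $(\nu B,B]$. Let $\calV\subseteq\dbZ$. Cauchy's inequality in $t$ gives $\sum_{v\in\calV}W(v)^2\le 2B\sum\kappa_u\kappa_{u'}$, where the last sum is over $t,x,x',u,u'$ with
\[ u+\Delta_t(x)=u'+\Delta_t(x')\in\calV. \]

If $x\ne x'$, then $u'-u=3\lambda t(x-x')(x+x'+t)\ne 0$. By the divisor bound, each pair $u,u'$ then allows $O(B^\eps)$ choices of $t,x,x'$. These terms contribute $O(B^\eps(\sum\kappa_u)^2)=O(B^\eps Z)$ to the last sum. If $x=x'$, then $u=u'$. For each $u$ there are $O(B^2)$ choices of $t$ and $x$, and there are also only $O(B^\eps|\calV|)$, again by the divisor bound. Thus
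\[ \sum_{v\in\calV}W(v)^2\ll B\min\{B^2,B^\eps|\calV|\}+B^{1+\eps}Z. \]
With $\calV=\dbZ$, Parseval's identity gives the first bound in \eqref{6.1}. The second integral in \eqref{6.1} is $g(0)+\sum_{v\in\calZ}\kappa_vW(v)$, and is estimated by Cauchy's inequality with $\calV=\calZ$.
\end{proof}

Put $\widehat\Phi(u)=0$ when $u\notin\dbZ$. For a fixed non-zero rational number $r$, define
\[ \Xi_r(\Phi)=\sum_{\nu B<x,y\le B}|\widehat\Phi(r(x^3-y^3))|^2. \]
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be pairwise independent integral linear forms in $\alpha$ and $\beta$. Then $\Lambda_3=r_1\Lambda_1+r_2\Lambda_2$ for non-zero rationals $r_1,r_2$. Comparing Fourier coefficients shows that, for $u\in\dbZ$, the integral of $\Phi_1(\Lambda_1)\Phi_2(\Lambda_2)e(u\Lambda_3)$ over $[0,1)^2$ is $\widehat\Phi_1(r_1u)\widehat\Phi_2(r_2u)$. So for $\Phi_1,\Phi_2\ge 0$, Cauchy's inequality gives
\begin{equation}\label{6.2}
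\int_0^1\!\!\int_0^1\Phi_1(\Lambda_1)\Phi_2(\Lambda_2)|g(\Lambda_3)|^2\dd\alpha\dd\beta\le\Xi_{r_1}(\Phi_1)^{1/2}\,\Xi_{r_2}(\Phi_2)^{1/2}.
\end{equation}

\begin{lemma}\label{lemma6.2}
Let $\Pi$ be a block of length $5$ with at least two smooth factors, and suppose that $|\Phi|\le|\Pi|$. Then for any set $\calZ$ of $O(B^2)$ integers,
\[ \sum_{u\in\calZ}|\widehat\Phi(u)|^2\ll B^{6+\xi+\eps}.\qquad\text{Moreover,}\qquad\Xi_r(\Phi)\ll B^{6+\xi+\eps}. \]
\end{lemma}

\begin{proof}
Write $\Pi=\varphi_1\varphi_2\Psi$, where $\Psi$ is a block of length $3$ with at least two smooth factors. The first estimate follows from Lemmata \ref{lemma6.1}(a) and \ref{lemma2.1}. It also bounds the terms of $\Xi_r(\Phi)$ with $x\ne y$, since a non-zero integer has $O(B^\eps)$ representations as $x^3-y^3$. The terms with $x=y$ contribute at most
\[ B\Bigl(\int_0^1|\Pi|\dd\theta\Bigr)^2\le B\int_0^1|\varphi_1\varphi_2|^2\dd\theta\int_0^1|\Psi|^2\dd\theta\ll B^{6+\xi+\eps}, \]
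by \eqref{2.2} and Lemma \ref{lemma2.1}.
\end{proof}

\begin{lemma}\label{lemma6.3}
For systems of type III, one has $N(B;\grm)\ll B^{s-6-\tau+\eps}$.
\end{lemma}

\begin{proof}
The classical factors of $FH$ belong to $z_1,z_2$ if $n=2$, and to $x_1,z_1$ if $n=1$. Their product is at most a sum of two terms $|g(\Lambda_3)|^2$. By the normalisation in \S2, neither form $\Lambda_3$ is proportional to $\alpha$, or to the argument of a smooth factor of $F$.

We shall choose ten factors from among those belonging to $y_2,\ldots,y_m$ and the smooth factors of $F$. Their product will be bounded by a sum of $O(1)$ terms $|\Pi_1(\Lambda_1)\Pi_2(\Lambda_2)|$, where $\Pi_1,\Pi_2$ are blocks as in Lemma \ref{lemma6.2}, and $\Lambda_1,\Lambda_2,\Lambda_3$ are pairwise independent. Granted this, apply \eqref{2.5} to $g(c_1\alpha)$, and estimate the $s-13$ unused factors trivially. Then \eqref{6.2} and Lemma \ref{lemma6.2} give
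\[ N(B;\grm)\ll B^{3/4+\eps}B^{s-13}B^{6+\xi+\eps}, \]
which is the required bound.

If $m\ge 6$, let $\Pi_1(\alpha)$ be the product of the factors belonging to $y_2,\ldots,y_6$. Take also five smooth factors of $F$, and bound their product by the sum of their fifth powers.

If $m=5$, then $n=2$ and $l\ge 6$. Take the four factors belonging to $y_2,\ldots,y_5$, let $\Pi_0(\alpha)$ be their product, and let $M$ be the largest of their moduli. Take also six factors of $F$, all of which are smooth. Let $M_1$ be the largest of their moduli, and let $M_2$ be the largest among those whose arguments are not proportional to that of $M_1$. No three of these arguments are proportional, so the product of the six is at most $M_1^2M_2^4\le M_1^5M_2$. On comparing $M_2$ with $M$, we find that
\[ |\Pi_0|M_2M_1^5\le|\Pi_0|M\cdot M_1^5+M_2^5\cdot M_1^5. \]
Both terms are of the desired form, and there are $O(1)$ possibilities for the factors that give $M$, $M_1$ and $M_2$.
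\end{proof}

By \eqref{3.1} and Lemmata \ref{lemma3.1} and \ref{lemma6.3}, Theorem \ref{theorem1.1} holds for systems of type III.

\section{Systems of type IV} The hypothesis HRH concerns the Hasse--Weil $L$-functions of the non-singular hyperplane sections of $w_1^3+\ldots+w_6^3=0$. It asserts that they have the expected continuation and functional equation, and that they satisfy the Riemann Hypothesis. The exact formulation is that of Hooley \cite[\S\S5 and 6]{Hoo1986}, reproduced as \cite[Conjecture 6.1]{BW2014}. We use only the following consequence, due to Hooley \cite{Hoo1996} and Heath-Brown \cite[Theorem 1.1]{HB1998}:
\begin{equation}\label{7.1}
\int_0^1\Bigl|\sum_{1\le w\le B}e(\theta w^3)\Bigr|^6\dd\theta\ll B^{3+\eps}.
\end{equation}
Assume \eqref{7.1} from now on. By orthogonality and H\"older's inequality, every weighted block of length $3$ then has mean square $O(B^{3+\eps})$. Hence Lemma \ref{lemma6.2} holds with $\xi=0$. H\"older's inequality also gives $\int_0^1|G|^{6/5}\dd\alpha\ll B^{3+\eps}$.

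Divide the minor arcs into $\Gamma=\{\alpha\in\grm:|G(\alpha)|>B^3\}$ and $\grb=\grm\setminus\Gamma$. Both sets are symmetric, and the last estimate shows that
\begin{equation}\label{7.2}
\int_\Gamma|G|\dd\alpha\ll B^{12/5+\eps}\quad\text{and}\quad\int_\grb|G|^2\dd\alpha\ll B^{27/5+\eps}.
\end{equation}
We integrate directly over $\Gamma$, and use the exceptional set for $\grb$.

Let $\Psi$ be the product of the first four factors of $G$ on $\grm$, and zero elsewhere. By \eqref{2.5} and \eqref{7.1}, one has $\int_0^1|\Psi|^2\dd\alpha\ll B^{9/2+\eps}$. Suppose that $\Phi$ is supported on $\Gamma$ and satisfies $|\Phi|\le|G|$. Then $|\Phi|\le|h(c_5\alpha)\Psi|$, so Lemma \ref{lemma6.1}(b) gives
\begin{equation}\label{7.3}
\sum_{u\in\calZ}|\widehat\Phi(u)|^2\ll B^{5+\eps}Z^{1/2}\qquad(|\calZ|\ll Z,\ Z\ge B).
\end{equation}

\begin{lemma}\label{lemma7.1}
For systems of type IV, one has $N(B;\Gamma)\ll B^{6-1/16+\eps}$.
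\end{lemma}

\begin{proof}
Let $\Phi$ equal $|G|$ on $\Gamma$, and zero elsewhere. We have
\[ |FH|\le\sum_{i=1}^5\sum_{k=1}^2|h(a_i\alpha+b_i\beta)|^5|g(d_k\beta)|^2. \]
By \eqref{6.2} and Lemma \ref{lemma6.2}, it therefore suffices to prove that $\Xi_r(\Phi)\ll B^{47/8+\eps}$.

We begin with the first moment. One has
\[ \sum_{\nu B<x,y\le B}|\widehat\Phi(r(x^3-y^3))|=\int_0^1\Phi K\dd\alpha,\qquad K(\alpha)=\sum_{x,y}\omega_{x,y}e(\alpha r(x^3-y^3)), \]
where $|\omega_{x,y}|\le 1$, and $\omega_{x,y}=0$ unless $r(x^3-y^3)\in\dbZ$. After the denominator of $r$ is cleared by a change of variable, $h(c_5\alpha)K(\alpha)$ becomes a weighted block of length $3$. So by Schwarz's inequality, the first moment is at most
\[ \Bigl(\int_0^1|\Psi|^2\dd\alpha\Bigr)^{1/2}\Bigl(\int_0^1|h(c_5\alpha)K(\alpha)|^2\dd\alpha\Bigr)^{1/2}\ll B^{15/4+\eps}. \]
The pairs $x,y$ with $|\widehat\Phi(r(x^3-y^3))|\le B^2$ therefore contribute $O(B^{23/4+\eps})$ to $\Xi_r(\Phi)$, and there are only $O(B^{7/4+\eps})$ other pairs. Among the latter, those with $x=y$ contribute $O(B^{29/5+\eps})$, by \eqref{7.2}. Those with $x\ne y$ contribute $O(B^{47/8+\eps})$, by the divisor bound and \eqref{7.3}. The last of these three bounds is the largest.
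\end{proof}

\begin{lemma}\label{lemma7.2}
For systems of type IV, one has
\[ \sum_{u\in\calE(\grb)}\mu(u)|\widehat G(u;\grM\cup\Gamma)|\ll B^{47/8+\eps}. \]
\end{lemma}

\begin{proof}
Bessel's inequality and \eqref{7.2} give $|\calE(\grb)|\ll B^{7/5+2\tau/3+\eps}\ll B^{3/2}$. Since $\widehat G(u;\grM)\ll B^{2+\eps}$, it follows from \eqref{7.3} that
\[ \sum_{u\in\calE(\grb)}|\widehat G(u;\grM\cup\Gamma)|^2\ll B^{11/2+\eps}+B^{23/4+\eps}. \]
For $v\ne 0$, the equation $d_1z_1^3+d_2z_2^3=v$ has $O(|v|^\eps)$ integral solutions. This follows from the divisor bound if the form is reducible, and otherwise from the bound $O(3^{\omega(v)})$ of Bombieri and Schmidt \cite{BS1987} for the number of primitive solutions, where $\omega(v)$ counts the prime divisors of $v$. The value $v=0$ does not occur, because $z_1,z_2>0$ and $d_1d_2>0$. Hence $\mu(u)\ll B^\eps\widehat\Pi(-u)$, where $\Pi(\theta)=F(\theta,0)$. Lemma \ref{lemma6.2} now gives $\sum_{u\in\calE(\grb)}\mu(u)^2\ll B^{6+\eps}$, and Cauchy's inequality completes the proof.
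\end{proof}

Finally, apply \eqref{3.4} with $\grB=\grM\cup\Gamma$. By Lemmata \ref{lemma7.1}, \ref{lemma7.2} and \ref{lemma3.1}, we obtain
\[ N(B)\ge N(B;\grM)+O(B^{6-\tau/3})\gg B^6. \]
This settles systems of type IV subject to HRH, and the proof of Theorem \ref{theorem1.1} is complete.

\end{document}
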